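\documentclass[a4paper]{amsart}
\usepackage[hmargin=26mm,vmargin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\Z{\mathbb Z}\def\R{\mathbb R}\def\ZZ{\mathcal Z}\def\O{\mathcal O}\def\K{\mathscr K}
\def\HH{\mathscr H}\def\Sch{\mathscr S}\def\CC{\mathcal C}\def\P{\mathscr P}
\def\s{\mathfrak s}\def\t{\mathfrak t}\def\u{\mathfrak u}\def\v{\mathfrak v}\def\m{\mathfrak m}
\def\Sym{\mathfrak S}\def\eps{\varepsilon}
\newcommand\blam{{\boldsymbol\lambda}}\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\sft[1]{\langle #1\rangle}\newcommand\fl[1]{\lfloor #1\rfloor}
\DeclareMathOperator\res{res}\DeclareMathOperator\lev{lev}\DeclareMathOperator\Ht{ht}
\DeclareMathOperator\inv{inv}\DeclareMathOperator\Std{Std}\DeclareMathOperator\Tab{Tab}
\DeclareMathOperator\ch{ch}\DeclareMathOperator\Tr{Tr}\DeclareMathOperator\leg{leg}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
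\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\title{Seminormal bases and the Jantzen sum formula in type $G(r,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Wang constructed a seminormal basis for the cyclotomic Hecke algebra $\HH_{r,p,n}$ of type $G(r,p,n)$ when this algebra is semisimple. We extend their theorem to a diagrammatic Cherednik algebra which contains $\HH_{r,p,n}$ as an idempotent subalgebra. Our basis is unitriangular to an integral basis, and its structure constants are given by a closed product. It therefore carries information at non-semisimple parameters. We use it to prove a Jantzen sum formula for all Weyl and Specht modules of type $G(r,p,n)$, including those which arise by splitting, for arbitrary parameters and in every characteristic not dividing $p$. The formula combines, with Ramanujan sums as weights, the rim hook formulae of the types $G(r/m,1,n/m)$ with Hecke parameter $q^m$.
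\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $n\geq2$ and $r=pd$. The Hecke algebra of the complex reflection group $G(r,p,n)$ \cite{A,BM} is a subalgebra of an Ariki--Koike algebra \cite{AK}. For $r=p=2$ it is the Iwahori--Hecke algebra of type $D_n$. Clifford theory reduces many questions about it to the Ariki--Koike algebra, but says little about the modules which split on restriction.

We begin with the definitions. Let $\eps=e^{2\pi i/p}$ and
$$\ZZ=\Z[1/p,\eps][q^{\pm1},Q_1^{\pm1},\dots,Q_d^{\pm1}],\qquad F(X)=\prod_{c=1}^d(X^p-Q_c^p).$$
The $\ZZ$-algebra $\HH_{r,n}$ is generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$, to $F(T_0)=0$, and to $(T_i-q)(T_i+1)=0$ for $i\geq1$. It has an automorphism $\sigma$ with $\sigma(T_0)=\eps T_0$ and $\sigma(T_i)=T_i$ for $i\geq1$. The algebra $\HH_{r,p,n}$ is the subalgebra of $\sigma$-fixed points. Base change to a commutative $\ZZ$-algebra $R$ is written $\HH_{r,p,n}(R)$.

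Throughout, $\K$ denotes a field which is a $\ZZ$-algebra and in which
\begin{equation}\label{ss}
q^j\neq1\ \ (1\leq j\leq n),\qquad \eps^tq^jQ_c\neq Q_{c'}\ \ \bigl(|j|<n,\ \text{and } c\neq c'\text{ or }p\nmid t\bigr).
\end{equation}
This is the semisimple case. Here Ariki \cite{A} constructed the irreducible modules, and Hu and Wang \cite[Theorem 1.5]{HW} constructed a seminormal basis of the whole algebra $\HH_{r,p,n}(\K)$. They start from Mathas's seminormal basis of $\HH_{r,n}(\K)$ \cite{Ma04}. As $\sigma$ permutes that basis only up to scalars, they need correcting coefficients $A_{i,j}^{\s\t}$, built from square roots of quotients of its structure constants.

One of their aims is to relate the non-semisimple algebras to the semisimple ones. For $p=1$ the classical relation of this kind is the Jantzen sum formula of James and Mathas \cite{JM}. It rests on two further properties of seminormal bases: they extend to a Schur algebra, and they are unitriangular to integral bases. We prove the theorem of Hu and Wang in a form which has both properties, and then prove the sum formula.

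The role of the Schur algebra is played by a $\ZZ$-algebra $\Sch_{r,n}$, defined in Section 2. It has an automorphism $\sigma$ and an idempotent $1_\omega$ with $1_\omega\Sch_{r,n}1_\omega=\HH_{r,n}$. We set $\Sch_{r,p,n}=\Sch_{r,n}^\sigma$. The algebra $\Sch_{r,n}$ is an integral form of Webster's diagrammatic Cherednik algebra \cite{W}. Our tableaux and our integral basis are modelled on those of Webster and Bowman \cite{W,B}. The idea of choosing the charges symmetrically, so that $\sigma$ permutes such a basis, is due to Hu, Mathas and Rostam \cite{HMR}, who work over a field with the quiver Hecke presentation. We need these structures over $\ZZ$ and prove what we use.

For each $\blam$ in the set $\P_{r,n}$ of $r$-multipartitions of $n$, Section 2 defines a set of tableaux $\Tab(\blam)\supseteq\Std(\blam)$, shifts $\blam\sft j$ and $\t\sft j$, and integers $o_\blam,p_\blam$ with $o_\blam p_\blam=p$. It also gives every node a level and a residue. For any family $(x_{\s\t})$ indexed by pairs of tableaux of the same shape, put
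$$x_{\s\t}^{[k]}=\sum_{i\in\Z/p_\blam\Z}\ \sum_{j\in\Z/p\Z}\eps^{o_\blam ki}\,x_{\s\sft{io_\blam+j}\,\t\sft j}\qquad(\s,\t\in\Tab(\blam),\ k\in\Z/p_\blam\Z).$$
Fix a representative of each shift orbit in $\P_{r,n}$. Call $(\s,\t,k)$ \emph{reduced} if $\blam$ is one of these representatives and the letter $1$ lies in the first $do_\blam$ components of both $\s$ and $\t$. Our first main result is the following.

\begin{thm}\label{main1}
There are explicit elements $m_{\s\t}\in\Sch_{r,n}$, and simultaneous eigenvectors $f_{\s\t}\in\Sch_{r,n}(\K)$ for the left and right actions of the Jucys--Murphy elements, with the following properties.
\begin{enumerate}
\item[(a)] The $f_{\s\t}^{[k]}$ with $(\s,\t,k)$ reduced form a basis of $\Sch_{r,p,n}(\K)$, and
$$f_{\s\t}^{[k]}f_{\u\v}^{[l]}=\delta_{\t\u}\delta_{kl}\,p_\blam\gamma_\t\,f_{\s\v}^{[k]}.$$
Those with $\s,\t$ standard form a basis of $\HH_{r,p,n}(\K)$.
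\item[(b)] The scalar $\gamma_\t\in\K^\times$ is the product in Definition \ref{gamma}, and $\gamma_{\t\sft1}=\gamma_\t$. If $\t$ is standard and the node containing $i$ has level $a_i$ and residue $z_i$, then
$$\gamma_\t=\prod_{\substack{i,c\\ a_i<2nc}}(z_i^p-Q_c^p)\cdot
\frac{\prod_{i<j,\ a_j\leq a_i}(1-qz_i/z_j)\ \prod_{i<j,\ a_j\leq a_i-2}(1-qz_j/z_i)}{\prod_{i<j,\ a_j<a_i}(1-z_i/z_j)(1-z_j/z_i)} .$$
\item[(c)] The $m_{\s\t}^{[k]}$ with $(\s,\t,k)$ reduced form a $\ZZ$-basis of $\Sch_{r,p,n}$, and those with $\s,\t$ standard form a $\ZZ$-basis of $\HH_{r,p,n}$. The transition matrices to the bases in {\rm(a)} are unitriangular.
\end{enumerate}
\end{thm}

For standard tableaux, part (a) is \cite[Theorem 1.5]{HW} with every $A_{i,j}^{\s\t}$ equal to $1$. Products like those in (b) occur as norms in Griffeth's work on rational Cherednik algebras \cite{G}.

Now let $\O$ be a discrete valuation ring which is a $\ZZ$-algebra. Let $\nu$ be its valuation, $\pi$ a uniformiser and $K$ its residue field, and suppose that its fraction field $\K$ satisfies (\ref{ss}). Every field $K$ which is a $\ZZ$-algebra occurs in this way, even when $q=1$ in $K$: take $\O=K[x]_{(x)}$ with parameters $q+x$ and $Q_c+x^{2nc}$.

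The integral basis gives a lattice $\Delta(\blam,k)$ in each irreducible $\Sch_{r,p,n}(\K)$-module. Its reduction, the Weyl module $\Delta_K(\blam,k)$, has a Jantzen filtration $\Delta_K(\blam,k)^i$, $i\geq0$; see Section 6. Multiplying by $1_\omega$ gives the Specht module $S_K(\blam,k)$ of $\HH_{r,p,n}(K)$ and its filtration.

For a rim hook $\xi$, let $\leg\xi$ be its leg length, and let $\lev\xi$ and $\res\xi$ be the level and residue of its top right node. If $m\mid p_\blam$, let $\blam^{/m}\in\P_{r/m,n/m}$ consist of the first $r/m$ components of $\blam$. If $m$ divides $p_\blam$ and $p_\bmu$, put
\begin{equation}\label{Jcoef}
J_{\blam\bmu}^{(m)}=\sum_{(\xi,\xi')}(-1)^{\leg\xi+\leg\xi'}\,\nu\bigl((\res\xi)^m-(\res\xi')^m\bigr).
\end{equation}
The sum is over rim hooks $\xi$ of $\blam^{/m}$ and $\xi'$ of $\bmu^{/m}$ with $\blam^{/m}\setminus\xi=\bmu^{/m}\setminus\xi'$ and $\lev\xi<\lev\xi'$. These valuations are finite by (\ref{ss}). Let $C_m(j)$ be the Ramanujan sum, that is, the sum of the $j$th powers of the primitive complex $m$th roots of unity. Our second main result is the sum formula.

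\begin{thm}\label{main2}
Let $\blam\in\P_{r,n}$ and $k\in\Z/p_\blam\Z$. In the Grothendieck group of $\Sch_{r,p,n}(K)$,
$$\sum_{i>0}\bigl[\Delta_K(\blam,k)^i\bigr]=\frac1{p_\blam}\sum_{\bmu\in\P_{r,n}}\ \sum_{j\in\Z/p_\bmu\Z}\ \sum_{m\mid\gcd(p_\blam,p_\bmu)}m\,C_m(j-k)\,J^{(m)}_{\blam\bmu}\,\bigl[\Delta_K(\bmu,j)\bigr].$$
The same formula holds for the Specht modules of $\HH_{r,p,n}(K)$.
\end{thm}

The term $m=1$ has the shape of the formula in \cite{JM}. The terms $m>1$ tell apart the summands of a split module, which the Jucys--Murphy elements cannot do. They come from the fact that $\gamma_\t$ is an $m$th power when $\t$ has a symmetry of order $m$ (Lemma \ref{fold}). Taking traces of an automorphism to pass to smaller data is a familiar device; see \cite{L}, and \cite{HR} for the ordinary characters of $\HH_{r,p,n}$.

We know of no earlier sum formula for the split modules, even in type $D_n$. The closest work is that of Hu and Mathas \cite{HM} on their decomposition numbers, which assumes that the parameters are $(\eps,q)$-separated. Theorem \ref{main2} needs no such assumption, but like every sum formula it only bounds decomposition numbers in general. As in \cite{HW}, $p$ is invertible throughout.

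The paper is organised as follows. Section 2 sets up the combinatorics and defines $\Sch_{r,n}$. Section 3 constructs the integral basis, and Section 4 proves Theorem \ref{main1}. Section 5 evaluates sums of valuations of the $\gamma_\t$. Section 6 proves Theorem \ref{main2} and gives an irreducibility criterion and an example.

\section{Preliminaries}

Write $\blam\in\P_{r,n}$ as $(\blam^{[1]},\dots,\blam^{[p]})$, where each $\blam^{[t]}$ is a $d$-tuple of partitions and $t$ is read modulo $p$. Put $\blam\sft j=(\blam^{[j+1]},\dots,\blam^{[j+p]})$, and shift fillings of Young diagrams in the same way. Let $o_\blam$ be the size of the shift orbit of $\blam$, and let $p_\blam=p/o_\blam$.

Set $\kappa_c=2nc$. The node $\alpha$ in row $i$ and column $j$ of component $(t-1)d+c$, where $1\leq c\leq d$, has
$$\res\alpha=\eps^tq^{j-i}Q_c,\qquad\lev\alpha=\kappa_c+j-i.$$
Only nodes with $|j-i|<n$ occur in diagrams. A \emph{diagonal} consists of the nodes with a given component and level. Since $1-\eps^t\in\ZZ^\times$ for $p\nmid t$, we have:
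\begin{equation}\label{unit}
\parbox{.86\textwidth}{if $|\lev\alpha-\lev\beta|\leq1$, then $q^{-\lev\alpha}\res\alpha-q^{-\lev\beta}\res\beta$ is zero when $\alpha$ and $\beta$ lie in the same component, and is a unit of $\ZZ$ otherwise.}
\end{equation}

We use the following facts from \cite{AK,Ma04}. The algebra $\HH_{r,n}$ is the quotient by $F(X_1)$ of the affine Hecke algebra $\widehat H=\langle T_i,X_j^{\pm1}\rangle$, and the $X_j$ map to the Jucys--Murphy elements. The algebra $\HH_{r,n}(\K)$ has pairwise non-isomorphic absolutely irreducible modules indexed by $\blam\in\P_{r,n}$, whose $X$-weights are the residue sequences of the standard $\blam$-tableaux. Distinct standard tableaux have distinct residue sequences in $\K^n$.

Let $P=\ZZ[X_1^{\pm1},\dots,X_n^{\pm1}]$, with $\sigma(X_i)=\eps X_i$. A \emph{point} is an $x\in\R^n$ whose coordinates have distinct non-zero fractional parts. Its \emph{height} is $\Ht x=\sum_i\fl{x_i}$. The group $\Sym_n$ acts by $(wx)_{w(i)}=x_i$ and $w(X_i)=X_{w(i)}$. We attach $\sigma$-invariant \emph{labels} to the following half-spaces, where $i\neq j$:
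$$\{x_j-x_i>1\}:\ 1-qX_i/X_j,\qquad\{x_i>\kappa_c\}:\ X_i^p-Q_c^p,\qquad\{x_j>x_i\}:\ (1-X_i/X_j)^{-1}.$$
Their boundaries are the \emph{walls}, and they cut $\R^n$ into finitely many \emph{chambers}. Half-spaces and walls of the third kind are \emph{solid}.

Let $\psi(y,x)$ be the product of the labels of the half-spaces which contain $x$ but not $y$. Let $\phi(y,x)\in P$ be the same product with the solid half-spaces omitted. Let $\ell(y,x)$ be the number of solid walls separating $x$ from $y$. A point lies \emph{between} $x$ and $y$ if no wall separates it from both. Fix a point $\omega$ with $\omega_1>\kappa_d$ and $\omega_{i+1}>\omega_i+1$, and a set $\Omega\ni\omega$ containing one point of each chamber.

\begin{dfn}
Let $\t$ be a bijective filling of the diagram of $\blam$ by the letters $1,\dots,n$. Let $a_i^\t$ and $z_i^\t$ be the level and residue of the node containing $i$. Then $\t$ is a \emph{tableau of type $y$} if the \emph{times} $y_i-a_i^\t$ are positive and increase along rows and down columns. It is \emph{tight} if $a^\t=\fl y$. We regard the type as part of the tableau, and write $\Tab(\blam)$ for the set of $\blam$-tableaux with type in $\Omega$.
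\end{dfn}

These conditions place $y$ on prescribed sides of certain non-solid walls. The tableaux of type $\omega$ are the standard ones. If $\t$ has type $y$, then $w\t$ has type $wy$, while $\t\sft1$ has type $y$, level vector $a^\t$ and residue vector $\eps^{-1}z^\t$. Let $\Ht\blam$ be the sum of the levels of the nodes of $\blam$. Then $\Ht\blam\leq\Ht y$, with equality exactly when $\t$ is tight.

If $a\in\Z^n$ and $a<y$ in every coordinate, put $y[a]=a+\delta(y-a)$ with $\delta>0$ small. The walls separating $y$ from $y[a]$ are those which strictly separate $y$ from $a$. A tableau $\t$ of type $y$ is also a tight tableau of type $y[a^\t]$, which we denote by $\t^\circ$. Put
$$\inv\t=\ell(y,y[a^\t])=\#\{(i,j)\mid y_i<y_j,\ a_i^\t>a_j^\t\}.$$

\begin{dfn}\label{gamma}
For $\t$ of type $y$, let $\gamma_\t$ be the value at $X=z^\t$ of $\psi(y,y[a^\t])\,\psi(y[a^\t],y)$.
\end{dfn}

By the next lemma, $\gamma_\t\in\K^\times$.

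\begin{lem}\label{sep}
Let the filling $\t$ be a tableau of both types $y$ and $y'$.
\begin{enumerate}
\item[(a)] If both tableaux are tight, the labels of the walls separating $y$ from $y'$ take values in $\ZZ^\times$ at $z^\t$. A tight tableau is determined by its type and by the image of $z^\t$ in any field.
\item[(b)] In general these labels take values in $\K^\times$ at $z^\t$. A tableau is determined by its type and by $z^\t\in\K^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a wall \emph{critical} if it passes through $a^\t$, and either it has the form $x_i=\kappa_c$ or it involves two letters of the same component. Of two nodes on equal or adjacent diagonals of a component, one lies weakly above and to the left of the other. Hence all types of $\t$ lie on the same side of each critical wall. The conditions defining a tableau involve only critical walls. So the types of $\t$ are exactly the points of one region cut out by the critical walls.

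(a) A separating wall passes through $a^\t$ and is not critical, so (\ref{unit}) applies. By (\ref{unit}) the given data also determine the diagonal of each letter, and the times order the letters on each diagonal.

(b) By (\ref{ss}), the critical walls are those whose labels have a zero or a pole at $z^\t$. This gives the first claim. It also shows that if $\s,\t$ have a common type and $z^\s=z^\t$, then they have the same set of types. This set contains some $w\omega$. Then $w^{-1}\s$ and $w^{-1}\t$ are standard with the same residue sequence, so $\s=\t$.
\end{proof}

We now define the algebra, using divisibility conditions in the spirit of \cite{GKV}. Let $P_{\rm loc}=P[(X_i-X_j)^{-1}]$. The nil-Hecke algebra $\mathcal N\subset P_{\rm loc}\rtimes\Sym_n$ is generated by $P$ and the elements $\partial_{ij}=(X_i-X_j)^{-1}(1-s_{ij})$. For points $x,y$ put
$$\CC(y,x)=\Bigl\{\sum_wc_ww\in\mathcal N\Bigm|c_w\in\phi(y,wx)P_{\rm loc}\text{ for all }w\Bigr\}.$$
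Since $\phi(x'',x)$ divides $\phi(x'',x')\phi(x',x)$, these are the spaces of morphisms $x\to y$ of a category $\CC$, on which $\sigma$ acts. The element $w$ is an isomorphism $x\to wx$, and the element $1$ identifies any two points of one chamber. The $X_i-X_j$ are primes of $P$ which divide no $\phi$, so $\phi P_{\rm loc}\cap P=\phi P$. A morphism $gw$ with $g\in P$ is called \emph{pure}. Thus the pure morphisms are the $P$-multiples of the elements $\phi(y,wx)w$.

Suppose that exactly one wall separates $x$ from $y$. If it is not solid, put $\Psi(y,x)=\phi(y,x)$. If it is $x_i=x_j$, then $s_{ij}x$ lies in the chamber of $y$, and we put $\Psi(y,x)=\psi(y,x)(1-s_{ij})$. In general, a \emph{straight} morphism $\Psi(y,x)$ is the product of these crossings along some minimal gallery of chambers from $x$ to $y$. It may be chosen to factor through any given point between $x$ and $y$. The triangle inequality for $\ell$ gives, by induction on the length of the gallery,
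\begin{equation}\label{lead}
\Psi(y,x)\in\psi(y,x)+\sum_{\ell(y,wx)<\ell(y,x)}P_{\rm loc}\,w .
\end{equation}

\begin{lem}\label{pbw}
For each $w$ let $D_w\in\CC(y,x)$ equal $\pm\psi(y,wx)w$ plus terms $c_vv$ with $\ell(y,vx)<\ell(y,wx)$; for instance $D_w=\Psi(y,wx)w$. Then the $D_w$ form a basis of $\CC(y,x)$ as a left and as a right $P$-module. A morphism involving only permutations $w$ with $\ell(y,wx)<N$ is a combination of the corresponding $D_w$.
\end{lem}

\begin{proof}
Permuting coordinates, assume that $x$ and $y$ are increasing, so that $\ell(y,wx)$ is the length of $w$. The Demazure elements $\partial_w$ are a left and a right $P$-basis of $\mathcal N$. The longest term of $\partial_w$ is $\psi(y,wx)\phi(y,wx)^{-1}w$, up to a unit of $P$. Let $\sum g_w\partial_w\in\CC(y,x)$, and let $w$ be of maximal length with $g_w\neq0$. Then $\phi(y,wx)$ divides $g_w$, so we can remove this term by subtracting a left or right multiple of $D_w$. Now use induction. Independence is clear from the longest terms.
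\end{proof}

The usual embedding $T_i\mapsto-1+(X_i-qX_{i+1})\partial_{i,i+1}$ of $\widehat H$ in $\mathcal N$ has image in $\CC(\omega,\omega)$, and the coefficient of $s_i$ in $T_i$ is $-\psi(\omega,s_i\omega)$. So Lemma \ref{pbw} applies with $D_w=T_w$, and $\CC(\omega,\omega)=\widehat H$.

Let $g_x$ be the product of the labels of all half-spaces containing $x$. Let $\dagger$ be the anti-automorphism which fixes $P$ and inverts permutations. For $D\in\CC(y,x)$ put $D^*=g_x^{-1}D^\dagger g_y$. This reverses products, fixes $P\subset\CC(x,x)$, and sends $w\colon x\to wx$ to $w^{-1}$. Since $\psi(y,x)g_y/g_x=\psi(x,y)$, it sends each crossing $\Psi(y,x)$ to $\Psi(x,y)$. So $*$ is an anti-involution of $\CC$ which commutes with $\sigma$. It supplies the right-handed versions of the statements below.

\begin{dfn}
Let $I_h$ be the ideal of $\CC$ generated by the identities $1_x$ with $\Ht x\leq h$. As there are finitely many chambers, $I_h$ is a constant ideal $I_{-\infty}$ for $h\ll0$. Put
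$$\Sch(y,x)=\CC(y,x)/I_{-\infty}(y,x),\qquad\Sch_{r,n}=\bigoplus_{x,y\in\Omega}\Sch(y,x),\qquad\Sch_{r,p,n}=\Sch_{r,n}^\sigma .$$
The Jucys--Murphy elements of $\Sch_{r,n}$ are the $X_i1_y$. For a module $V$ and any point $y$ we write $V_y=1_yV$, identifying $y$ with the point of $\Omega$ in its chamber.
\end{dfn}

\begin{lem}\label{corner}
$\Sch(\omega,\omega)=\HH_{r,n}$.
\end{lem}

\begin{proof}
Moving $\omega_1$ far to the left and back shows that $F(X_1)\in I_{-\infty}$.

Conversely let $\Ht x\ll0$, with $x$ increasing. There is a $k\geq1$ with $x_k<\kappa_1$ such that $k=n$ or $x_{k+1}>x_k+1$. Put $G=\prod_{i\leq k}F(X_i)$ and $x'=x+(N,\dots,N)$, where $N$ is a large integer. Given $w$, choose $v\in\Sym_k\times\Sym_{n-k}$ so that $v\omega$ and $w\omega$ order the first $k$ coordinates in the same way, and likewise the last $n-k$. Then $v\omega$ is between $w\omega$ and $x$, and $x'$ is between $v\omega$ and $x$. By Lemma \ref{pbw},
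$$\CC(x,\omega)=\sum_{v\in\Sym_k\times\Sym_{n-k}}\phi(x,x')\Psi(x',v\omega)v\,\widehat H .$$
Now $G$ divides $\phi(x,x')$. It commutes with $\Psi(x',v\omega)v$, which involves only permutations in $\Sym_k\times\Sym_{n-k}$. Hence $\CC(x,\omega)\subseteq\CC(x',\omega)G\widehat H$ inside $\mathcal N$. Also $\CC(\omega,x)=\CC(\omega,x')$ by definition. Therefore $\CC(\omega,x)\CC(x,\omega)\subseteq\widehat HG\widehat H\subseteq\widehat HF(X_1)\widehat H$.
\end{proof}

\section{An integral basis for $\Sch_{r,n}$}

In this section we construct a basis of $\Sch_{r,n}$ which is permuted by $\sigma$. Fix $h\in\Z$ and write $\equiv$ for congruence modulo $I_{h-1}$. For all $a<y$ fix a straight morphism $U_{y,a}=\Psi(y,y[a])$.

\begin{lem}\label{straighten}
Let $\Ht x=h$ and $a=\fl x$. If $a<y$, then $\Psi(y,x)$ can be chosen of the form $U_{y,a}\Psi(y[a],x)$. Otherwise it can be chosen in $I_{h-1}$.
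\end{lem}

\begin{proof}
Let $a<y$. A wall separating $x$ from $y[a]$ passes through $a$, so it does not separate $y[a]$ from $y$. Thus $y[a]$ is between $x$ and $y$.

Otherwise consider the coordinatewise minimum of $x$ and $y$, which is a point after a small perturbation of $y$. Its height is less than $h$. It is between $x$ and $y$, because each side of each wall is closed under coordinatewise minima.
\end{proof}

For a filling $\t$ put
$$E_\t=\prod_{i=1}^n\frac1p\sum_{j=0}^{p-1}(X_i/z_i^\t)^j\in P.$$
Let $\s,\t$ be tight tableaux of the same shape and of types $x,x'$, and write $\s=w\t$. By Lemma \ref{sep}(a) we may define
$$e_{\s\t}=\phi(x,wx')(z^\s)^{-1}\,E_\s\,\phi(x,wx')w\,E_\t\in\CC(x,x').$$
Note that $\sigma(E_\t)=E_{\t\sft1}$ and $\sigma(e_{\s\t})=e_{\s\sft1\t\sft1}$.

\begin{prop}\label{layer}
Let $x,x'$ have height $h$.
\begin{enumerate}
\item[(a)] If $g\in P$ vanishes at $z^\t$ for every tight tableau $\t$ of type $x$, then $g1_x\equiv0$.
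\item[(b)] Modulo $I_{h-1}$, the $e_{\s\t}$ span $\CC(x,x')$ over $\ZZ$, and $e_{\s\t}e_{\u\v}\equiv\delta_{\t\u}e_{\s\v}$. If $gw\in\CC(x,x')$ is pure and $\s=w\t$ as above, then $gwE_\t\equiv g(z^\s)e_{\s\t}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We adapt the induction of Okounkov and Vershik \cite{OV}. Fix $a=\fl x$ and a maximal ideal $\m$ of $P$, and put $Y_i=q^{-a_i}X_i$. A point $y$ with $\fl y=a$ determines a \emph{word}, namely the letters $1,\dots,n$ listed by increasing fractional part of $y_i$. The word determines the chamber of $y$, and hence the ideal
$$A=\{g\in P\mid g1_y\equiv0\}P_\m .$$
Call the word \emph{dead} if $A=P_\m$, and \emph{live} otherwise. Letters $i,j$ with $Y_i-Y_j\in\m$ are \emph{twins} if $a_i=a_j$, and \emph{neighbours} if $|a_i-a_j|=1$. All other pairs of letters are \emph{unrelated}. We need four rules.

\smallskip
(R1) \emph{If a live word begins with $i$, then $a_i=\kappa_c$ and $X_i-\eps^tQ_c\in A$ for some $c,t$.} Move $y_i$ to just below $a_i$ and back. This gives $X_i^p-Q_c^p\in A$ if $a_i=\kappa_c$, and $1\in A$ if $a_i$ is no $\kappa_c$. At most one linear factor of $X_i^p-Q_c^p$ lies in $\m$.

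(R2) \emph{Exchanging adjacent unrelated letters does not change $A$. If exchanging adjacent neighbours $i,j$ gives a dead word, then $Y_i-Y_j\in A$.} Indeed, for the two points $y,y'$ the product $\phi(y,y')\phi(y',y)$ is a unit times $Y_i-Y_j$ if $|a_i-a_j|=1$, and is $1$ otherwise.

(R3) \emph{If $i,j$ are adjacent twins and $X_i-z\in A$ for some $z\in\ZZ$, the word is dead.} Choose $g\notin\m$ with $g(X_i-z)1_y\equiv0$. Since $s_{ij}\m=\m$, we may take $g$ to be $s_{ij}$-invariant. Both $s_{ij}$ and $\partial_{ij}$ lie in $\CC(y,y)$. So $g(X_j-z)1_y\equiv0$, and then $g=\partial_{ij}\,g(X_i-z)-g(X_j-z)\,\partial_{ij}\equiv0$.

(R4) \emph{Let $i,k$ be twins and $j$ their neighbour. If $\cdots jik\cdots$ and $\cdots ikj\cdots$ are dead, so is $\cdots ijk\cdots$.} Pass from the last word to either of the first two, apply $\partial_{ik}$, and return. Up to units on the left and right, this gives the two elements $\partial_{ik}L$ and $s_{ik}(L)\partial_{ik}$. Here $L=Y_j-Y_i$ if $a_j>a_i$, and $L=Y_j-Y_k$ otherwise. The difference of these two elements is a unit of $\ZZ$. Both are killed modulo $I_{h-1}$ by any $s_{ik}$-invariant $g\notin\m$ which kills the identities of the two dead words.

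\smallskip
We claim that the first $N$ letters of any live word fill the diagram of a multipartition, in increasing word order along rows and columns, in such a way that a letter $i$ in the node $\alpha$ has $a_i=\lev\alpha$ and $X_i-\res\alpha\in A$. Such a filling is unique by (\ref{unit}). In it, twins are letters on the same diagonal, and neighbours are letters on adjacent diagonals of one component.

We prove the claim by induction on $N$, for all live words at once. Let the first $N-1$ letters fill $\bmu$, and let $k$ be the next letter. By (R2) we may move $k$ to the left past unrelated letters. If it reaches the front, (R1) places it in the corner of a component. That component is empty in $\bmu$, since $k$ met no twin. By (R3), $k$ cannot stop at a twin.

So suppose that $k$ stops at a neighbour $j$, lying in the node $\alpha$. Assume $a_k=a_j+1$; for the other case interchange rows and columns. Let $\beta$ be the node to the right of $\alpha$. No letter of $\bmu$ later than $j$ lies on the diagonal of $\beta$, so $\beta\notin\bmu$.

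Suppose that $\beta$ is not addable. Then $\beta$ is not in the first row, and the node above it is not in $\bmu$. The letter $i$ above $\alpha$ is a twin of $k$, and all letters between $i$ and $j$ are unrelated to $i$. Hence a word $\cdots ijk\cdots$ is live. In both $\cdots jik\cdots$ and $\cdots ikj\cdots$ the letter $i$ is among the first $N-1$, so these words are dead by induction and (R3). This contradicts (R4).

Thus $\beta$ is addable. The word $\cdots kj\cdots$ is dead, since otherwise induction would put $k$ in $\beta$ before $\alpha$ is filled. By (R2), $X_k-qX_j\in A$, so we may put $k$ in $\beta$. This proves the claim.

Taking $N=n$, we see that the element $g$ of (a) lies in $A$, whether the word of $x$ is live or dead. As $\m$ was arbitrary, $g1_x\equiv0$.

(b) For tight $\s,\t$ of type $x$ we have $E_\t(z^\s)=\delta_{\s\t}$. By (a), the $E_\t1_x$ are orthogonal idempotents modulo $I_{h-1}$, their sum is $1_x$, and $X_iE_\t1_x\equiv z_i^\t E_\t1_x$. A pure morphism $gw$ is a $P$-multiple of $\phi(x,wx')w$. This gives the last formula of (b), and the multiplication rule follows from it.

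By Lemmas \ref{pbw} and \ref{straighten}, $\CC(x,x')$ is spanned over $P$, modulo $I_{h-1}$, by the $\Psi(x,wx')w$ with $\fl{wx'}=a$. Choose their galleries inside the open unit cube with lowest corner $a$, so that each step exchanges two adjacent letters of the word. At a solid wall $x_i=x_j$, the letters $i,j$ lie in different components of every tight tableau. There $X_i-X_j$ is invertible modulo $I_{h-1}$, by (a) and (\ref{unit}), so the crossing is congruent to a $P$-multiple of $1-s_{ij}$. Hence the elements $\phi(x,wx')wE_\t$, with $\fl{wx'}=a$ and $\t$ tight of type $x'$, span over $\ZZ$.

Such an element factors through $E_{w\t}1_y$ for each point $y$ of the gallery. Suppose that $w\t$ ceases to be a tableau along the gallery, and let $y$ be the first such point. There the letters in two neighbouring nodes of a row or column have just been exchanged in the word. By the uniqueness of fillings noted above, no tight tableau of type $y$ has residue vector $z^{w\t}$. So $E_{w\t}1_y\equiv0$ by (a). In the remaining case $\s=w\t$ is a tableau of type $x$, and our element is congruent to a multiple of $e_{\s\t}$.
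\end{proof}

\begin{dfn}
For a tableau $\t$ of type $y$ put $U_\t=U_{y,a^\t}$. For $\s,\t$ of the same shape put
$$m_{\s\t}=U_\s\,e_{\s^\circ\t^\circ}\,U_\t^* .$$
\end{dfn}

\begin{prop}\label{basis}
The $m_{\s\t}$, with $\s$ of type $y$ and $\t$ of type $y'$, form a $\ZZ$-basis of $\Sch(y,y')$. Those whose shape has height at most $h$ span the image of $I_h$. Moreover $\sigma(m_{\s\t})=m_{\s\sft1\t\sft1}$.
\end{prop}

\begin{proof}
The last claim holds because $\sigma(U_\t)=U_\t=U_{\t\sft1}$. By Lemmas \ref{pbw} and \ref{straighten} and their right-handed versions, $I_h(y,y')$ is spanned modulo $I_{h-1}$ by the spaces $U_{y,a}\CC(y[a],y'[a'])U_{y',a'}^*$, where $a$ and $a'$ have sum $h$. The tight tableaux of type $y[a]$ are the $\s^\circ$ with $\s$ of type $y$ and $a^\s=a$. So spanning follows from Proposition \ref{layer}(b).

For independence, let $\K$ be an algebraic closure of the fraction field of $\ZZ$. By Lemma \ref{corner} there are pairwise non-isomorphic simple $\Sch_{r,n}(\K)$-modules $L^\blam$ such that $L^\blam_\omega$ is the irreducible $\HH_{r,n}(\K)$-module indexed by $\blam$. Let $\t$ be a $\blam$-tableau of type $y$, and choose $w$ with $w^{-1}\t$ standard. Then $z^\t$ is a weight of $L^\blam_{w\omega}$. The morphisms $\phi(y,w\omega)$ and $\phi(w\omega,y)$ commute with $P$, and their product does not vanish at $z^\t$, by Lemma \ref{sep}(b). So $z^\t$ is a weight of $L_y^\blam$.

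These weights are distinct, so $\dim L_y^\blam$ is at least the number of $\blam$-tableaux of type $y$. Since $\dim\K\otimes\Sch(y,y')\geq\sum_\blam\dim L^\blam_y\dim L^\blam_{y'}$, our spanning set is independent.
\end{proof}

Let $\Ht\blam=h$, and fix a tight $\blam$-tableau $\t_0$, of type $x_0$. Define a left and a right module by
$$\Delta(\blam)_y=\bigl(\CC(y,x_0)/I_{h-1}\bigr)E_{\t_0},\qquad\Delta'(\blam)_y=E_{\t_0}\bigl(\CC(x_0,y)/I_{h-1}\bigr).$$
They have bases $m_\t=U_\t e_{\t^\circ\t_0}$ and $m'_\t=e_{\t_0\t^\circ}U_\t^*$, and they are paired by $v'v\equiv\langle v',v\rangle E_{\t_0}$. By Proposition \ref{layer}(b), the actions and the pairing, written in these bases, do not depend on $\t_0$. Moreover
\begin{equation}\label{section}
I_h/I_{h-1}\cong\bigoplus_{\Ht\blam=h}\Delta(\blam)\otimes\Delta'(\blam),\qquad m_{\s\t}\mapsto m_\s\otimes m'_\t,
\end{equation}
with multiplication given by the pairings. The map $\sigma\colon\Delta(\blam)\to\Delta(\blam\sft1)$, $m_\t\mapsto m_{\t\sft1}$, satisfies $\sigma(Dv)=\sigma(D)\sigma(v)$. Together with its right-handed version it preserves the pairings. All of this commutes with base change.

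\section{Seminormal bases for $\Sch_{r,p,n}$ and $\HH_{r,p,n}$}

In this section we prove Theorem \ref{main1}. Let $\t$ have type $y$, and put $x=y[a^\t]$. Lemmas \ref{pbw} and \ref{straighten} and Proposition \ref{layer}(b) give:
\begin{equation}\label{lower}
\parbox{.86\textwidth}{if $D\in\CC(y,x)$ involves only permutations $w$ with $\ell(y,wx)<\inv\t$, then $Dm_{\t^\circ}$ is a combination of elements $m_\s$ with $\inv\s<\inv\t$.}
\end{equation}
By (\ref{lead}) this applies to $D=X_iU_\t-U_\t X_i$. So $X_im_\t-z_i^\t m_\t$ is such a combination. The vectors $z^\t$ for a given type are distinct, by Lemma \ref{sep}(b). Hence $\Delta_\K(\blam)_y$ has a unique basis of $P$-eigenvectors
$$f_\t\in m_\t+\sum_{\inv\s<\inv\t}\K m_\s .$$
Define $f'_\t\in\Delta'_\K(\blam)$ in the same way. By uniqueness, $\sigma f_\t=f_{\t\sft1}$. It is convenient to put $v_\t=f_\t/\psi(y,x)(z^\t)$. Then also $\sigma v_\t=v_{\t\sft1}$.

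\begin{lem}\label{norm}
\begin{enumerate}
\item[(a)] $\langle f'_\s,f_\t\rangle=\delta_{\s\t}\gamma_\t$.
\item[(b)] If $gw\in\CC(y',y)$ is pure and $w\t$ is a tableau of type $y'$, then $gw\,v_\t=g(z^{w\t})\,v_{w\t}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Vectors of different weights are orthogonal, so let $\s=\t$. Put $G=\phi(y,x)/\psi(y,x)\in P$. By (\ref{lead}) we may apply (\ref{lower}) to $\phi(y,x)-U_\t G$. As $\phi(y,x)m_{\t^\circ}$ has weight $z^\t$, we obtain
\begin{equation}\label{pure}
\phi(y,x)m_{\t^\circ}=G(z^\t)f_\t=\phi(y,x)(z^\t)\,v_\t .
\end{equation}
Likewise $m'_{\t^\circ}\phi(x,y)=G'(z^\t)f'_\t$, where $G'=\phi(x,y)/\psi(x,y)$. Since $\langle m'_{\t^\circ},m_{\t^\circ}\rangle=1$, the scalar $\langle f'_\t,f_\t\rangle$ is the value at $z^\t$ of $\phi(x,y)\phi(y,x)/GG'$. This is $\gamma_\t$.

(b) Put $\s=w\t$ and $x'=y'[a^\s]$. Consider the two pure morphisms
$$g_1w=gw\,\phi(y,x),\qquad g_2w=\phi(y',x')\phi(x',wx)w$$
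from $x$ to $y'$. By Proposition \ref{layer}(b) and (\ref{pure}), the second sends $m_{\t^\circ}$ to $g_2(z^\s)v_\s$. Also $g_2(z^\s)\neq0$, by Lemma \ref{sep}. As $g_2\cdot g_1w=g_1\cdot g_2w$, the first sends $m_{\t^\circ}$ to $g_1(z^\s)v_\s$. Now apply (\ref{pure}) and divide by $\phi(y,x)(z^\t)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}:}
Order the pairs $(\s,\t)$ of any shape $\blam$ lexicographically by $(\Ht\blam,\inv\s+\inv\t)$. By (\ref{section}), the left and right actions of $P$ on $\Sch(y,y')$ are triangular in the basis $m_{\s\t}$. Their joint eigenvalues $(z^\s,z^\t)$ are pairwise distinct in $\K$. So over $\K$ there is a unique basis of joint eigenvectors $f_{\s\t}=m_{\s\t}+{}$lower terms. By uniqueness, $\sigma(f_{\s\t})=f_{\s\sft1\t\sft1}$, and $f_{\s\t}$ maps to $f_\s\otimes f'_\t$ under (\ref{section}).

Comparing weights, $f_{\s\t}f_{\u\v}$ vanishes unless $\t=\u$, and then it is a multiple of $f_{\s\v}$. By (\ref{section}) and Lemma \ref{norm}(a),
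$$f_{\s\t}f_{\u\v}=\delta_{\t\u}\gamma_\t f_{\s\v}.$$
The labels are $\sigma$-invariant, so $\gamma_{\t\sft1}=\gamma_\t$. Listing the walls which strictly separate $\omega$ from $a^\t$ gives the formula in (b).

The group $\langle\sigma\rangle$ permutes each of the bases $m_{\s\t}$ and $f_{\s\t}$ freely, so the orbit sums are bases of the fixed subalgebra. The orbits are represented by the pairs $(\s\sft{io_\blam},\t)$, where $(\s,\t,0)$ is reduced and $i\in\Z/p_\blam\Z$. The matrix $(\eps^{o_\blam ki})_{k,i}$ is invertible over $\ZZ$. With Lemma \ref{corner}, this proves all the basis statements. The difference $f^{[k]}_{\s\t}-m^{[k]}_{\s\t}$ is a $\sigma$-invariant combination of lower $m_{\u\v}$, which proves unitriangularity.

Finally, let $(\s,\t,k)$ and $(\u,\v,l)$ be reduced. Then $\t\sft j=\u\sft{j'}$ forces $\t=\u$ and $j=j'$. Hence
$$f^{[k]}_{\s\t}f^{[l]}_{\u\v}=\delta_{\t\u}\gamma_\t\sum_{i,i',j}\eps^{o_\blam(ki+li')}f_{\s\sft{(i+i')o_\blam+j}\,\v\sft j}=\delta_{\t\u}\delta_{kl}\,p_\blam\gamma_\t f^{[k]}_{\s\v}.$$
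This completes the proof.\hfill\qed

\section{Valuations of the $\gamma$-coefficients}

From now on we work over $\O$. For a point $y$ and $z\in(K^\times)^n$, let $\Tab(\blam;y,z)$ be the set of $\blam$-tableaux $\t$ of type $y$ such that $z^\t$ reduces to $z$ modulo $\pi$. Let $\ch_\blam(y,z)$ be its cardinality.

\begin{lem}\label{indep}
The functions $\ch_\blam$ are linearly independent over $\mathbb C$.
\end{lem}

\begin{proof}
In a non-trivial relation choose $\blam$ of least height. Evaluate at the type and residue vector of a tight $\blam$-tableau. Only tight tableaux can contribute, and by Lemma \ref{sep}(a) there is just one. So the coefficient of $\ch_\blam$ is zero, a contradiction.
\end{proof}

\begin{prop}\label{hooks}
$\displaystyle\sum_{\t\in\Tab(\blam;y,z)}\nu(\gamma_\t)=\sum_\bmu J^{(1)}_{\blam\bmu}\ch_\bmu(y,z)$.
\end{prop}

\begin{proof}
\emph{Step 1: sorting the factors.} For the component $s=(t-1)d+c$ put $\kappa(s)=\kappa_c$ and $\rho_s=\eps^tq^{-\kappa_c}Q_c$. Its nodes of level $a$ have residue $\rho_sq^a$. Write $\tau(\alpha)$ for the time of the node $\alpha$ in $\t$.

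Let $\beta$ and $\alpha$ lie in components $s$ and $s'$, with $\tau(\alpha)<\tau(\beta)$. For $e\in\{0,\pm1\}$ put $\theta=e+\lev\alpha-\lev\beta$. The wall $x_{\t(\beta)}-x_{\t(\alpha)}=e$ strictly separates $y$ from $a^\t$ if and only if $0<\theta<\tau(\beta)-\tau(\alpha)$. Up to a unit, it then contributes $\rho_s-q^\theta\rho_{s'}$ to $\gamma_\t$, with exponent $1$ if $e=\pm1$ and exponent $-2$ if $e=0$. Similarly, for each $s'$ the wall $x_{\t(\beta)}=\kappa(s')$ contributes one factor $\rho_s-q^\theta\rho_{s'}$ when $\theta=\kappa(s')-\lev\beta$ satisfies $0<\theta<\tau(\beta)$. Hence
$$\nu(\gamma_\t)=\sum_{s,s'}\sum_{\theta>0}\nu(\rho_s-q^\theta\rho_{s'})N_{s,s',\theta}(\t),\qquad
N_{s,s',\theta}(\t)=\sum_\beta\bigl(\delta_{i,\kappa(s')}+n_{i-1}-2n_i+n_{i+1}\bigr).$$
Here $\beta$ runs over the nodes of component $s$ with $\tau(\beta)>\theta$, we put $i=\lev\beta+\theta$, and $n_j$ counts the nodes of level $j$ in component $s'$ with time less than $\tau(\beta)-\theta$.

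By (\ref{ss}), triples with $\rho_s=q^\theta\rho_{s'}$ in $\K$ occur neither here nor in (\ref{Jcoef}), and we omit them. Fix $(s,s',\theta)$ with $\rho_s=q^\theta\rho_{s'}$ in $K$, and write $N=N_{s,s',\theta}$. It suffices to prove
\begin{equation}\label{goal}
\sum_{\t\in\Tab(\blam;y,z)}N(\t)=\sum(-1)^{\leg\xi+\leg\xi'}\ch_\bmu(y,z).
\end{equation}
On the right, $\bmu$ arises from $\blam$ by removing a rim hook $\xi$ from component $s$, and then adding a rim hook $\xi'$ of the same size to component $s'$, with $\lev\xi'=\lev\xi+\theta$.

\emph{Step 2: beads.} Give each component $u$ beads $j=1,\dots,\kappa(u)$, starting at the positions $\kappa(u)-j$. In a \emph{system}, each bead follows a path $[0,\infty)\to\Z$ with upward unit jumps, and the jumps of all the beads are labelled bijectively by $1,\dots,n$. If jump $i$ takes a bead of component $u$ from $a-1$ to $a$ at time $\tau$, we require
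\begin{equation}\label{system}
a+\tau=y_i,\qquad\rho_uq^a=z_i\ \text{ in }K .
\end{equation}
There are finitely many systems. No jump time is an integer, and no two differ by an integer.

Let $\mathbf b=(b_{u,j})$ be a family of integers. A \emph{$\mathbf b$-system} is a system together with a permutation $\varpi_u$ for each $u$, such that bead $(u,j)$ ends at $b_{u,\varpi_u(j)}$. Its sign is the product of the signs of the $\varpi_u$. The signed number $\ch(\mathbf b)$ of $\mathbf b$-systems is alternating in the entries of each component, and it vanishes if an entry is negative.

From now on let $b_{u,j}=\kappa(u)-j+\lambda_j^{(u)}$. The $\mathbf b$-systems in which no two beads of one component meet correspond to the elements of $\Tab(\blam;y,z)$, with bead $j$ tracing out row $j$. The other $\mathbf b$-systems cancel in pairs, by exchanging tails at the first meeting as in \cite{GV}. Thus $\ch(\mathbf b)=\ch_\blam(y,z)$, and likewise for every multipartition.

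The summand of $N$ belonging to $\beta$ is the number of beads of component $s'$ at position $i-1$, minus the number at position $i$, both taken at time $\tau(\beta)-\theta$. This defines $N$ for all systems, and $N$ is unchanged by the exchange of tails. So the left side of (\ref{goal}) is the signed sum of $N$ over all $\mathbf b$-systems.

For a path $B$ of component $s$ and a path $A$ of component $s'$, put $\widetilde B(\tau)=B(\tau+\theta)+\theta$ and $D=\widetilde B-A$, for $\tau\geq0$. Write $\#(i\to j)$ for the number of jumps of $D$ from $i$ to $j$. Then
$$N=\sum_{A,B}\bigl(\#(0\to1)-\#(-1\to0)\bigr).$$
If $A$ and $B$ belong to the same bead then $D>0$, so we may assume that the beads are different.

\emph{Step 3: exchanging shifted tails.} Fix two different entries of $\mathbf b$, say $b$ in component $s$ and $b'$ in component $s'$. Let $B$ and $A$ be the paths matched with them. A \emph{contact} is a maximal interval on which $D=0$. Given a contact, exchange the parts of $A$ and $\widetilde B$ which follow it, together with their labels. This preserves (\ref{system}), because $\rho_s=q^\theta\rho_{s'}$ in $K$.

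The result is a $\mathbf b^{b,b'}$-system with the same permutations, where $\mathbf b^{b,b'}$ is obtained from $\mathbf b$ by replacing $b$ with $b'-\theta$ and $b'$ with $b+\theta$. The exchange is a bijection between systems with a marked contact. It keeps $D$ before the contact and negates $D$ after it. So the contribution of $(b,b')$ is the signed sum, over all $\mathbf b^{b,b'}$-systems, of
$$\#(0\to-1)-\#(-1\to0)=[D(\infty)<0]-[D(0)<0].$$
Here a bracket is $1$ if its condition holds and $0$ otherwise.

The terms $[D(0)<0]$ cancel after summing over $(b,b')$. Indeed, if $\widetilde B(0)<A(0)$, then some bead of component $s'$ starts at $\widetilde B(0)$. Let $C$ be its path. It is not $A$, and it is not $B$ because $\widetilde B(0)>B(0)$. So $C$ ends at a third entry $b''$ of $\mathbf b$. Exchange the whole of $C$ with the whole of $\widetilde B$. Now $B,A,C$ end at $b''-\theta$, $b+\theta$, $b'$ respectively. This is a $\mathbf b^{b,b''}$-system in which the entries matched with $A$ and $C$ have been transposed, and $D(0)$ is unchanged. We have thus defined a sign-reversing involution.

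Finally $D(\infty)=-l$, where $l=b+\theta-b'$. So the left side of (\ref{goal}) is the sum of $\ch(\mathbf b^{b,b'})$ over the pairs with $l>0$. For these, $\mathbf b^{b,b'}$ arises by the moves $b\mapsto b-l$ and $b'\mapsto b'+l$, and $b-l\neq b'$ since $\theta\neq0$. By the usual dictionary between beads and rim hooks, the terms with distinct non-negative entries correspond to removing a rim hook of size $l$ and level $b$, and then adding one of size $l$ and level $b+\theta$. Reordering the entries produces the sign $(-1)^{\leg\xi+\leg\xi'}$. Every pair $(\xi,\xi')$ in (\ref{goal}) occurs, since moving the same bead twice would give $\theta=0$. This proves (\ref{goal}).
\end{proof}

We next consider tableaux with a symmetry. Let $u\in\Z/p\Z$ be such that the order $m$ of $\eta=\eps^u$ divides $n$. The \emph{folded data} are $r/m$, $p/m$, $n/m$, with the parameters $\eps^m,q^m,Q_c^m$ and the same $\kappa_c$. They again satisfy (\ref{ss}) and (\ref{unit}). So Lemma \ref{indep} and Proposition \ref{hooks} hold for them, and their coefficients $J^{(1)}$ are our $J^{(m)}$.

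Let $\bar y\in\R^{n/m}$ be a point and $\bar z\in(K^\times)^{n/m}$. Index the letters by pairs $(j,i)$, with $1\leq j\leq n/m$ and $0\leq i<m$, and call the letters with a given $j$ a \emph{cluster}. For small $\delta>0$ define
\begin{equation}\label{cluster}
y_{(j,i)}=\bar y_j+i\delta,\qquad z_{(j,i)}=\eta^{-i}\bar z_j,\qquad w(j,i)=(j,i+1\bmod m).
\end{equation}
Then $wz=\eta z$. If a permutation $v$ preserves each cluster, only solid walls separate $y$ from $vy$. So $v$ is a pure element of $\CC(y,y)$, and it permutes the tableaux of type $y$. In particular, if $m\mid p_\blam$ then $\t\mapsto w\t\sft u$ permutes $\Tab(\blam;y,z)$.

\begin{lem}\label{fold}
Let $m\mid p_\blam$. There is a bijection $\t\mapsto\bar\t$ from the fixed points of this permutation onto the set $\Tab(\blam^{/m};\bar y,\bar z^m)$ of the folded data, and $\gamma_\t=(\gamma_{\bar\t})^m$.
\end{lem}

\begin{proof}
The nodes of $\blam^{/m}$ index the $\sft u$-orbits of nodes of $\blam$. The folded residue of an orbit is the common $m$th power of the residues of its nodes. In a fixed tableau each cluster fills one orbit, and this defines $\bar\t$. Conversely, given $\bar\t$, exactly one node in the orbit containing $j$ has residue $\bar z_j$ in $K$. It must receive $(j,0)$, and this determines $\t$. For small $\delta$ the tableau conditions for $\t$ and $\bar\t$ agree.

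No wall involving two letters of one cluster strictly separates $y$ from $a^\t$. Any other wall does so exactly when the corresponding folded wall strictly separates $\bar y$ from $a^{\bar\t}$. The formula now follows from
$$\prod_{0\leq i,i'<m}(1-\eta^{i-i'}X)=(1-X^m)^m,\qquad\prod_{0\leq i<m}\bigl((\eta^iX)^p-Q_c^p\bigr)=(X^p-Q_c^p)^m.\qedhere$$
\end{proof}

\section{The sum formula}

In this section we prove Theorem \ref{main2}. Write $\Delta(\blam)$ for $\Delta_\O(\blam)$, and put
$$\nabla(\blam)=\{v\in\Delta_\K(\blam)\mid\langle\Delta'(\blam),v\rangle\subseteq\O\}\supseteq\Delta(\blam).$$
The operator $\sigma^{o_\blam}$ acts on both lattices and commutes with $\Sch_{r,p,n}$. Let $\Delta(\blam,k)$ and $\nabla(\blam,k)$ be its eigenspaces for the eigenvalue $\eps^{-o_\blam k}$. They are lattices in the irreducible module belonging to the elements $f^{[k]}_{\s\t}$. The map $\sigma$ identifies $\Delta(\blam,k)$ with $\Delta(\blam\sft1,k)$. The \emph{Jantzen filtration} of $\Delta_K(\blam,k)=\Delta(\blam,k)/\pi\Delta(\blam,k)$ is given by
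$$\Delta_K(\blam,k)^i=\text{the image of }\Delta(\blam,k)\cap\pi^i\nabla(\blam,k).$$
Filtering $\nabla(\blam,k)$ by its intersections with the $\pi^{-i}\Delta(\blam,k)$ gives
\begin{equation}\label{quot}
\sum_{i>0}[\Delta_K(\blam,k)^i]=[\nabla(\blam,k)/\Delta(\blam,k)].
\end{equation}
Here we identify the Grothendieck group of $\Sch_{r,p,n}(K)$ with that of the $\Sch_{r,p,n}(\O)$-modules of finite length.

\begin{lem}\label{simples}
Let $\blam$ run over the orbit representatives and $k$ over $\Z/p_\blam\Z$. Then the modules $L(\blam,k)=\Delta_K(\blam,k)/\Delta_K(\blam,k)^1$ are the simple $\Sch_{r,p,n}(K)$-modules, without repetition, and the classes $[\Delta_K(\blam,k)]$ form a basis of the Grothendieck group.
\end{lem}

\begin{proof}
Let $L$ be a simple $\Sch_{r,n}(K)$-module, and let $h$ be the least height of a point $x$ with $L_x\neq0$. Then $I_{h-1}L=0$, and $E_\t L_x\neq0$ for some tight $\t$. So $L$ is a quotient of $\Delta_K(\blam)$, where $\blam$ is the shape of $\t$. By Proposition \ref{layer}(b), $\Delta_K(\blam)$ is projective modulo $I_{h-1}$ with endomorphism ring $K$. It therefore has a unique simple quotient $L(\blam)$, which is absolutely simple and determines $\blam$. The kernel is the radical of the pairing. This kernel vanishes at all points of height at most $\Ht\blam$, so its composition factors $L(\bmu)$ have $\Ht\bmu>\Ht\blam$.

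Taking $\sigma$-fixed points is exact. Hence, modulo a nilpotent ideal, $\Sch_{r,p,n}(K)$ is
$$\Bigl(\prod_\bmu\operatorname{End}_KL(\bmu)\Bigr)^\sigma=\prod_{\blam,k}\operatorname{End}_KL(\blam,k).$$
Each $L(\blam,k)$ is non-zero, because $X_1$ permutes these eigenspaces cyclically. This proves the first claim. The second follows by triangularity with respect to height.
\end{proof}

Let $g$ be an operator with $g^p=1$ on an $\O$-module $V$ of finite length. Write
$$\Tr(g\mid V)=\sum_{i\in\Z/p\Z}\eps^i\cdot\text{length}\bigl(\ker(g-\eps^i)\bigr)\in\mathbb C$$
for its Brauer trace. This is additive on exact sequences, and direct summands which $g$ permutes in a non-trivial cycle contribute zero.

Keep the notation of (\ref{cluster}). Since $P$ acts triangularly, $\Delta(\blam)_y$ is the direct sum of its generalised weight spaces modulo $\pi$. The summand $\Delta(\blam)_{y,z}$ is a lattice in the span of the $f_\t$ with $\t\in\Tab(\blam;y,z)$. The same holds for $\nabla(\blam)$. If $m\mid p_\blam$, then $g=w\sigma^u$ preserves these lattices, and Lemma \ref{norm}(b) gives
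\begin{equation}\label{perm}
g\,v_\t=v_{w\t\sft u}.
\end{equation}

\begin{lem}\label{trace}
If $m\mid p_\blam$, then
$$\Tr\bigl(g\mid\Delta_K(\blam)_{y,z}\bigr)=\ch_{\blam^{/m}}(\bar y,\bar z^m),$$
$$\Tr\bigl(g\mid\nabla(\blam)_{y,z}/\Delta(\blam)_{y,z}\bigr)=m\sum_{\bmu:\ m\mid p_\bmu}J^{(m)}_{\blam\bmu}\ch_{\bmu^{/m}}(\bar y,\bar z^m).$$
\end{lem}

\begin{proof}
The first formula follows from (\ref{perm}) and Lemma \ref{fold}.

For the second we need a triangularity which $g$ respects. Let $\inv'\t\leq\inv\t$ count only the inversions between letters of different clusters. This number is unchanged by shifts and by permutations which preserve each cluster. We claim that $M=\Delta(\blam)_{y,z}$ has a basis of the form
\begin{equation}\label{tilde}
\tilde m_\t\in f_\t+\sum_{\inv'\s<\inv'\t}\K f_\s\qquad\bigl(\t\in\Tab(\blam;y,z)\bigr).
\end{equation}
Choose $v$, preserving each cluster, so that the levels of $v\t$ weakly increase within each cluster. Then $\inv(v\t)=\inv'\t$, so $m_{v\t}-f_{v\t}$ involves only $f_\s$ with $\inv'\s<\inv'\t$. Apply $v^{-1}$ and project to $M$. By Lemma \ref{norm}(b), $v^{-1}$ permutes the vectors $v_\s$. The normalising factors of $v_\t$ and $v_{v\t}$ differ only by labels of solid walls inside clusters. These labels take unit values, because the coordinates of $z$ in a cluster are distinct. So $v^{-1}f_{v\t}\in\O^\times f_\t$, and rescaling gives an element $\tilde m_\t\in M$ as in (\ref{tilde}).

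The projections of the $m_\t$ form a basis of $M$ which is unitriangular to the $f_\t$. Comparing determinants, the $\tilde m_\t$ form a basis too. This proves the claim.

The same argument applies to $\Delta'(\blam)$. By Lemma \ref{norm}(a), the dual basis of $M'=\nabla(\blam)_{y,z}$ consists of elements of $\gamma_\t^{-1}f_\t+\sum_{\inv'\s>\inv'\t}\K f_\s$. Thus $N=\bigoplus\O f_\t$ is the associated graded lattice of $M$ for the increasing filtration by $\inv'$, and $N'=\bigoplus\O\gamma_\t^{-1}f_\t$ is that of $M'$ for the decreasing one. Both filtrations are $g$-stable, and hence so are $N$ and $N'$.

For $g$-stable lattices $A,B$ put $[A:B]=\Tr(g\mid A/C)-\Tr(g\mid B/C)$, where $C\subseteq A\cap B$ is any $g$-stable lattice. This is additive in chains of lattices. It is unchanged on passing to the associated graded lattices of a $g$-stable filtration. So $[N:M]=0=[M':N']$. By (\ref{perm}) and Lemma \ref{fold},
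$$\Tr(g\mid M'/M)=[N':N]=\sum_{\t\text{ fixed}}\nu(\gamma_\t)=m\sum_{\bar\t}\nu(\gamma_{\bar\t}).$$
Now apply Proposition \ref{hooks} to the folded data.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}:}
Let $(u,\bar y,\bar z)$ be as in (\ref{cluster}), and let $V$ be an $\Sch_{r,p,n}(\O)$-module of finite length. Let $V_{y,[z]}$ be the generalised weight space of $P^\sigma$ on $V_y$ defined by $z$. The element $w$ is $\sigma$-invariant, and it preserves $V_{y,[z]}$ because $wz=\eta z$. So
$$\chi(V)=\chi_{u,\bar y,\bar z}(V)=\Tr\bigl(w\mid V_{y,[z]}\bigr)$$
is an additive function on the Grothendieck group.

Let $W$ be $\Delta_K(\blam)$ or $\nabla(\blam)/\Delta(\blam)$, and let $W(k)$ be the eigenspace on which $\sigma^{o_\blam}=\eps^{-o_\blam k}$. Then $W_{y,[z]}=\bigoplus_{t\in\Z/p\Z}W_{y,\eps^tz}$, and
$$\chi(W(k))=\frac1{p_\blam}\sum_{u'\in o_\blam\Z/p\Z}\eps^{u'k}\,\Tr\bigl(w\sigma^{u'}\mid W_{y,[z]}\bigr).$$
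The operator $w\sigma^{u'}$ multiplies these weights by $\eps^{u-u'}$, so only $u'=u$ contributes. This term is present exactly when $m\mid p_\blam$. For $m\mid p_\bmu$ put
$$\Phi_\bmu=\sum_{t\in\Z/p\Z}\ch_{\bmu^{/m}}\bigl(\bar y,(\eps^t\bar z)^m\bigr)=\sum_{t\in\Z/p\Z}\ch_{\bmu\sft t^{/m}}(\bar y,\bar z^m).$$
If $m\mid p_\blam$, Lemma \ref{trace} gives
\begin{equation}\label{chi}
\chi\bigl(\Delta_K(\blam,k)\bigr)=\frac{\eta^k}{p_\blam}\Phi_\blam,\qquad
\chi\bigl(\nabla(\blam,k)/\Delta(\blam,k)\bigr)=\frac{m\,\eta^k}{p_\blam}\sum_{\bmu:\ m\mid p_\bmu}J^{(m)}_{\blam\bmu}\Phi_\bmu .
\end{equation}
If $m\nmid p_\blam$, both values are zero.

For divisors $m$ and $m'$ of $p_\bmu$, orthogonality of characters gives
$$\frac1{p_\bmu}\sum_{j\in\Z/p_\bmu\Z}C_{m'}(j-k)\,\eta^j=\delta_{mm'}\,\eta^k .$$
By (\ref{quot}) and (\ref{chi}), every $\chi$ therefore takes the same value on the two sides of the sum formula.

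It remains to show that the functions $\chi$ separate rational combinations of classes. By Lemma \ref{simples}, consider $\sum c_{\bmu,j}[\Delta_K(\bmu,j)]$, with $\bmu$ running over the orbit representatives, and suppose that every $\chi$ kills it. Fix $u$. As functions of $(\bar y,\bar z)$, the $\Phi_\bmu$ with $m\mid p_\bmu$ are linearly independent. This follows from Lemma \ref{indep} for the folded data, since every folded residue is an $m$th power in $K$. By (\ref{chi}), $\sum_jc_{\bmu,j}\eta^j=0$ whenever $m\mid p_\bmu$. As $p_\bmu$ divides $n$, this applies to every $p_\bmu$th root of unity $\eta$. Hence all $c_{\bmu,j}$ vanish.

This proves the formula for Weyl modules. The exact functor $V\mapsto1_\omega V$ gives it for Specht modules.\hfill\qed

\begin{cor}
The Weyl module $\Delta_K(\blam,k)$ is irreducible if and only if $J^{(1)}_{\blam\bmu}=0$ for all $\bmu$. In that case $S_K(\blam,k)$ is irreducible too.
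\end{cor}

\begin{proof}
By Lemma \ref{simples}, irreducibility means that $\nabla(\blam,k)=\Delta(\blam,k)$. Since $X_1$ permutes the eigenspaces cyclically, this is equivalent to $\nabla(\blam)=\Delta(\blam)$. Now apply Lemma \ref{trace} with $m=1$, and Lemma \ref{indep}. For the last claim, a non-zero idempotent truncation of a simple module is simple.
\end{proof}

\begin{exa}
Consider type $D_4$, so that $r=p=2$ and $n=4$. Take $K=\mathbb C$ and $\nu(1+q^2)=1$. Write $[\lambda\,|\,\mu]_k$ for the class of the Weyl module of the bipartition $(\lambda,\mu)$, omitting $k$ when $\lambda\neq\mu$. Theorem \ref{main2} gives
$$\begin{aligned}
\text{Jantzen sum of }[21^2\,|\,\emptyset]&=[21\,|\,1]+[31\,|\,\emptyset]-[2\,|\,2]_0-[2\,|\,2]_1,\\
\text{Jantzen sum of }[1^2\,|\,1^2]_k&=[21\,|\,1]-[31\,|\,\emptyset]+[2\,|\,2]_k-[2\,|\,2]_{k+1}.
\end{aligned}$$
The last two terms of the second line are the contribution of $m=2$. Triality permutes the three labels on the left, and also the three labels $[31\,|\,\emptyset]$, $[2\,|\,2]_0$, $[2\,|\,2]_1$. The three formulae display this symmetry, although it plays no part in the proof. They would not do so without the term $m=2$.
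\end{exa}

\end{document}
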